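\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{as}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Martingales with prescribed terminal value on manifolds\\ with a strictly convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for martingales on a manifold with connection under a convexity condition in one variable. If $K$ is a compact connected sublevel set of a strictly convex function and all real martingales of the filtration are continuous, then every $K$-valued random variable is the terminal value of a $K$-valued martingale. This proves a conjecture of Darling, which was known in the Markovian case. The terminal value need not be small or regular, and geodesics need not be unique. The result applies to all complete noncompact manifolds of positive curvature, to non-Markovian systems of quadratic backward equations, and to the diffusions of strongly local Dirichlet forms.
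\end{abstract}

\noindent{\bf MSC2020 Subject Classifications:} 60G44, 58J65, 60H10, 58E20

\section{Introduction}
A smooth map between Riemannian manifolds is harmonic exactly when it transforms Brownian motion into a martingale on the target. Picard \cite{Pic01} extended this description to weakly harmonic maps for strongly local Dirichlet forms, and Okazaki \cite{Oka} extended it to general regular Dirichlet forms. Under this correspondence the boundary value of a map becomes the terminal value of a martingale. The probabilistic form of the Dirichlet problem is therefore the following: given a random variable $\xi$ with values in a manifold, find a martingale which ends at $\xi$.

In a vector space the solution is the conditional expectation of $\xi$. On a manifold the problem is nonlinear. If the filtration is generated by an $n$-dimensional Brownian motion $W$, it reads in coordinates
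\begin{equation}\label{BSDE}
X_t=\xi+\frac12\sum_{a=1}^n\int_t^T\Gamma(X_s)(Z^a_s,Z^a_s)\,ds-\sum_{a=1}^n\int_t^TZ^a_s\,dW^a_s,
\end{equation}
where $\Gamma$ denotes the Christoffel symbols. Backward systems with quadratic growth in $Z$ may have no solution even for bounded $\xi$ \cite{FdR}, so a geometric condition is needed.

The problem was studied by Kendall \cite{Ken90}, Picard \cite{Pic91}, Darling \cite{Dar95} and Arnaudon \cite{Arn97}. Their existence theorems for arbitrary terminal values in a compact domain $K$ rest on versions of Kendall's \emph{convex geometry}, which asks for a nonnegative convex function on $K\times K$ vanishing only on the diagonal. Such a function makes the martingale unique and stable, and so approximate solutions converge. It cannot exist if two points of $K$ are joined by two geodesics.

A much weaker condition is the existence of a strictly convex function on $K$ itself. This is the condition which gives an a priori bound on the quadratic variation. Darling \cite[Conjecture 7.2]{Dar95} conjectured that it also gives existence. He considered a Brownian filtration and a domain of $\R^d$ whose defining function is, in addition, convex in the Euclidean sense. Xing and \v{Z}itkovi\'c \cite[Section 3.2]{XZ18} confirmed the conjecture for $\xi=g(W_T)$ with $g$ H\"older continuous, by means of regularity theory for parabolic systems. To our knowledge the non-Markovian case has remained open. The difficulty is that the a priori bound gives compactness only in law, and a limit in law is adapted to a larger filtration than the given one.

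In this paper we prove the conjecture, without the Euclidean convexity and for every filtration in which it can hold. Let $(\Omega,\F_\infty,\{\F_t\}_{t\geq0},\Prob)$ satisfy the usual conditions, with $\F_\infty$ countably generated up to null sets. The filtration is called \emph{continuous} if every bounded real martingale has a continuous version. Let $M$ be a smooth manifold with a smooth connection $\nabla$. A continuous $M$-valued semimartingale $X$ is a \emph{martingale} if
\[
\varphi(X)-\frac12\int\nabla d\varphi(dX,dX)
\]
is a local martingale for all $\varphi\in C^\infty(M)$; see \cite{Eme89}.

\begin{thm}\label{main}
Let $f\in C^\infty(M)$. Assume that $K=\{f\leq0\}$ is compact and connected, and that $\nabla df$ is positive definite on $K$. Let the filtration be continuous and let $T\leq\infty$ be a stopping time. Then for every $K$-valued $\F_T$-measurable random variable $\xi$ there exists a $K$-valued martingale $\{X_t\}_{0\leq t\leq T}$ with $X_T=\xi$.
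\end{thm}

By It\^o's formula this martingale has bounded mean oscillation: for all stopping times $\tau\leq T$,
\[
\E\Big[\int_\tau^T\nabla df(dX,dX)\,\Big|\,\F_\tau\Big]\leq2\max_K|f|.
\]
The continuity of the filtration is necessary already when $K$ is a flat interval. Uniqueness fails in general (Example~\ref{paraboloid}). Theorem~\ref{coord} below is a version in coordinates for Lipschitz $\Gamma$ and $f\in C^2$.

Since solutions are not unique, we do not try to make an approximation scheme converge. We first construct random compact sets $S_t\subset K$, which play the role of the positions from which $\xi$ can still be reached. They are defined by a Perron-type method, using convex functions of the position and of finitely many real submartingales. An optimal stopping argument shows that from $S_t$ one can leave any small ball while remaining in these sets. A suitable mixture of such moves is a martingale step up to an error $O(\eta^3)$, where $\eta$ is the radius of the ball. The randomness needed for the mixture is taken from the filtration itself, shortly \emph{before} the move begins. Finally we use radii $\eta_j$ of order $j^{-1/2}$. The divergence of $\sum\eta_j^2$ forces the process to arrive at $\xi$, while the cubic errors are small enough to be removed by solving backwards.

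Several tools are borrowed. The local theory in small balls goes back to \cite{Ken90,Pic91,Dar95}, and we prove it by the contraction argument of Tevzadze \cite{Tev08}. Describing barycentres by convex functions is an idea of \'Emery and Mokobodzki \cite{EM91}, and a stochastic Perron method for scalar equations was introduced in \cite{BS12}. The removal of randomization is in the spirit of \cite{DWW}.

The paper is organized as follows. Section~\ref{prelim} collects facts on geodesics, on martingales in small balls and on stopping times. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{appl} contains applications.

For an $\R^d$-valued semimartingale we write $[X]=\sum_i[X^i,X^i]$. The closed Euclidean ball is $B(c,r)$, and $a\lor b$, $a\land b$ are the maximum and the minimum. Relations between random variables hold almost surely. The letter $C$ denotes constants which depend only on $\Gamma$ and $f$.

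\section{Preliminaries on martingales and stopping times}\label{prelim}
In this section and the next we work in $\R^d$, and the filtration is continuous. For $x\in\R^d$ let $\Gamma(x)\colon\R^d\times\R^d\to\R^d$ be a symmetric bilinear map. For $\varphi\in C^2(\R^d)$ we put
\[
\nabla d\varphi(x)(v,v)=D^2\varphi(x)(v,v)-D\varphi(x)\,\Gamma(x)(v,v).
\]
A geodesic is a solution of $\ddot\gamma+\Gamma(\gamma)(\dot\gamma,\dot\gamma)=0$, and it satisfies $(\varphi\circ\gamma)''=\nabla d\varphi(\dot\gamma,\dot\gamma)$. A \emph{$\Gamma$-martingale} is a continuous semimartingale $X$ such that $X+\frac12\int\Gamma(X)(dX,dX)$ is a local martingale. In these two sections the word martingale alone has its linear meaning.

\begin{as}\label{geom}
The map $\Gamma$ is bounded and Lipschitz, $f\in C^2(\R^d)$, and the set $K=\{f\leq0\}$ is compact and connected with more than one point. On a neighbourhood of $K$ we have $\nabla df(v,v)\geq2|v|^2$.
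\end{as}

We assume this throughout Sections~\ref{prelim} and \ref{proof}. If $X$ is a $\Gamma$-martingale with values in that neighbourhood, then $f(X)-[X]$ is a local submartingale. In particular, if $X$ is $K$-valued on a stochastic interval $[\rho,\beta]$, then
\begin{equation}\label{energy}
\E\big[[X]_\beta-[X]_\rho\big]\leq\E\big[f(X_\beta)-f(X_\rho)\big]\leq\max_K|f|.
\end{equation}

\begin{lem}\label{geodesic}
Any two points of $K$ are joined by a geodesic $\gamma\colon[0,1]\to K$.
\end{lem}
\begin{proof}
A critical point of $f$ in $K$ is a nondegenerate local minimum. At level $0$ it would be an isolated point of $K$, so $0$ is a regular value. Hence $K$ is a connected manifold with boundary, and its interior $K^\circ=\{f<0\}$ is connected and dense in $K$.

Let $\gamma\colon[0,1]\to K$ be a nonconstant geodesic. Integration by parts gives
\[
2\int_0^1t(1-t)|\dot\gamma|^2\,dt\leq\int_0^1t(1-t)(f\circ\gamma)''\,dt\leq2\max_K|f|.
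\]
Since $|\ddot\gamma|\leq C|\dot\gamma|^2$, we have $|\dot\gamma(t)|\geq(|\dot\gamma(t_0)|^{-1}+C|t-t_0|)^{-1}$. The integral on the left therefore tends to infinity with $|\dot\gamma(t_0)|$, uniformly in $t_0$. Thus all geodesics $[0,1]\to K$ have uniformly bounded speed.

Let $U\subset\R^{2d}$ be the open set of initial data $(p,v)$ of geodesics $[0,1]\to K^\circ$, and put $\Phi(p,v)=(\gamma(0),\gamma(1))$. By the speed bound and the convexity of $f\circ\gamma$, the continuous map $\Phi\colon U\to K^\circ\times K^\circ$ is proper. Its Brouwer degree is therefore constant. If $o$ is a minimum point of $f$, strict convexity shows that $(o,0)$ is the only preimage of $(o,o)$. Since $\Phi(p,v)=(p,p+v+O(|v|^2))$, the degree is $1$ and $\Phi$ is onto. Boundary points are reached by taking limits, using the speed bound again.
\end{proof}

For $c\in K$ we set
\[
m_c(x)=x-c+\tfrac12\Gamma(c)(x-c,x-c),\qquad q_c(x)=|x-c|^2 .
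\]
There are $r_0>0$ and $C_0$ such that for $x,x'\in B(c,r_0)$,
\begin{equation}\label{mq}
\begin{gathered}
|v|^2\leq\nabla dq_c(x)(v,v)\leq4|v|^2,\qquad|\nabla dm_c(x)(v,v)|\leq C_0|x-c|\,|v|^2,\\
|m_c(x)-m_c(x')|\geq\tfrac12|x-x'|.
\end{gathered}
\end{equation}
We take $r_0$ so small that $2r_0<\operatorname{diam}K$, that the inequality in Assumption~\ref{geom} holds within distance $2r_0$ of $K$, and that the next lemma is valid.

\begin{lem}\label{local}
Let $r\leq r_0$, let $\rho\leq\beta$ be stopping times, and let $c$ be $K$-valued and $\F_\rho$-measurable.
\begin{itemize}
\item[(i)] If $\chi$ is $\F_\beta$-measurable with values in $K\cap B(c,r)$, then there is a $\Gamma$-martingale $X$ on $[\rho,\beta]$ with values in $K\cap B(c,2r)$ and $X_\beta=\chi$.
\item[(ii)] If $X,X'$ are $\Gamma$-martingales on $[\rho,\beta]$ with values in $B(c,r)$, then
\begin{gather}
\sup_{\rho\leq t\leq\beta}|X_t-X'_t|\leq(1+Cr^2)\|X_\beta-X'_\beta\|_\infty,\label{stable}\\
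\big|\E[m_c(X_\beta)\mid\F_\rho]-m_c(X_\rho)\big|\leq C_0r^3.\label{moment}
\end{gather}
\end{itemize}
\end{lem}
\begin{proof}
For a martingale $N$ on $[\rho,\beta]$ let $\|N\|_*^2=\sup_\tau\|\E[[N]_\beta-[N]_\tau\mid\F_\tau]\|_\infty$, where $\tau$ runs over the stopping times in $[\rho,\beta]$.

(i) Consider the pairs $(X,N)$ in which $X$ is continuous and adapted with $|X-c|\leq2r$, and $N$ is a martingale with $N_\rho=0$ and $\|N\|_*\leq2r$. Define
\[
A_t=\frac12\int_\rho^t\Gamma(X)(dN,dN),\qquad\tilde X_t=\E[\chi+A_\beta\mid\F_t]-A_t,
\]
and let $\tilde N$ be the martingale part of $\tilde X$. We use the energy inequality: if $\E[\int_\tau^\beta|dA|\mid\F_\tau]\leq a$ for all $\tau$, then $\E[(\int_\tau^\beta|dA|)^2\mid\F_\tau]\leq2a^2$. It shows that $|\tilde X-c|$ and $\|\tilde N\|_*$ are at most $r+Cr^2$. Together with the Kunita--Watanabe inequality, it also shows that $(X,N)\mapsto(\tilde X,\tilde N)$ has Lipschitz constant $Cr$ for the norm $\|X\|_\infty+\|N\|_*$. For small $r_0$ there is a fixed point, which is a $\Gamma$-martingale ending at $\chi$. It stays in $K$ because $f(X)$ is a bounded submartingale with $f(X_\beta)\leq0$.

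(ii) By \eqref{mq}, $q_c(X)-\frac12[X]$ is a local submartingale. Hence $\E[[X]_\beta-[X]_\tau\mid\F_\tau]\leq2r^2$, and likewise for $X'$. It\^o's formula and \eqref{mq} now give \eqref{moment}. For $D=X-X'$, the finite variation part of $|D|^2$ is
\[
d[D]-D\cdot\big\{(\Gamma(X)-\Gamma(X'))(dX,dX)+\Gamma(X')(dD,dX+dX')\big\}\geq-C|D|^2\big(d[X]+d[X']\big).
\]
Therefore $\|\sup|D|\|_\infty^2\leq\|D_\beta\|_\infty^2+Cr^2\|\sup|D|\|_\infty^2$, which implies \eqref{stable}.
\end{proof}

Next we remove the intervals on which the filtration is constant.

\begin{as}\label{clock}
We have $0<T<\infty$ and $\F_T=\F_\infty$, and there is a real martingale $L$ with $[L]_t=t\land T$.
\end{as}

\begin{lem}\label{timechange}
Suppose that every $K$-valued $\F_T$-measurable random variable is the value at $T$ of a $K$-valued $\Gamma$-martingale whenever Assumption~\ref{clock} holds. Then this is true for every continuous filtration and every stopping time $T$.
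\end{lem}
\begin{proof}
Replacing $\F_t$ by $\F_{t\land T}$, we may suppose that $T=\infty$. By separability there are strongly orthogonal martingales $L^i$, starting at $0$, with $\sum_i\E[(L^i_\infty)^2]<\infty$, whose stochastic integrals generate all square integrable martingales starting at $0$. Put $L=\sum_iL^i$. Then $[L]=\sum_i[L^i]$, so every martingale is constant on the intervals on which $[L]$ is constant.

Let $\tau_s=\inf\{t:[L]_t>s\}$, $\mathcal G_s=\F_{\tau_s}$ and $T'=[L]_\infty$. If $\vartheta$ is bounded and $N_t=\E[\vartheta\mid\F_t]$, then $\E[\vartheta\mid\mathcal G_s]=N_{\tau_s}$ is continuous in $s$. Moreover $[L]_t$ is a $\{\mathcal G_s\}$-stopping time and $\E[\vartheta\mid\mathcal G_{[L]_t}]=N_t$. Thus $\{\mathcal G_s\}$ is continuous and $\mathcal G_{[L]_t}=\F_t$. On the event $\{T'=0\}\in\mathcal G_0$ the variable $\xi$ is known at time $0$, and a constant process is a solution. Conditionally on $\{T'>0\}$, Assumption~\ref{clock} holds for $\{\mathcal G_s\}$, $T'$ and $L_{\tau_s}$. If $X$ is a solution in this filtration, then $X_{[L]_t}$ is a solution in the original one.
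\end{proof}

From now on we impose Assumption~\ref{clock}. All stopping times are at most $T$, and all processes are stopped at $T$.

\begin{lem}\label{coin}
Let $\rho<\sigma$ be stopping times. There are events $\Lambda_k\in\F_\sigma$ such that, for every bounded random variable $\vartheta$,
\[
\E[\one_{\Lambda_k}\vartheta\mid\F_\rho]\to\tfrac12\E[\vartheta\mid\F_\rho]\quad\text{in }L^1 .
\]
\end{lem}
\begin{proof}
Let $\Lambda_k'=\{L_{\rho+1/k}>L_\rho\}$ and $\Lambda_k=\Lambda_k'\cap\{\rho+1/k\leq\sigma\}\in\F_\sigma$. Then $\Prob(\Lambda_k'\setminus\Lambda_k)\to0$. Since $L$ agrees with a Brownian motion up to time $T>\rho$, we have $\Prob(\Lambda'_k\mid\F_\rho)\to\frac12$ in $L^1$. It remains to note that $\Lambda_k'\in\F_{\rho+1/k}$ and that $\E[\vartheta\mid\F_{\rho+1/k}]\to\E[\vartheta\mid\F_\rho]$ in $L^1$.
\end{proof}

We shall use three classical facts about stopping times.
\begin{description}
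\item[(P)] In a continuous filtration every stopping time is predictable. Thus a stopping time $\beta>0$ is the increasing limit of stopping times strictly smaller than $\beta$.
\item[(S)] Let $g$ be a bounded continuous adapted process and let $h\leq g_T$ be a bounded random variable. Put $G_t=g_t$ for $t<T$ and $G_T=h$. There is a bounded continuous submartingale $U$ with $U\leq g$ and $U_T=h$ such that, for each stopping time $\sigma$, some stopping time $\tau\geq\sigma$ satisfies $U_\sigma=\E[G_\tau\mid\F_\sigma]$. This is the theory of the Snell envelope \cite{ElK81}, applied to the minimization problem for the continuous process $g_t\land\E[h\mid\F_t]$. The envelope is regular, and hence continuous in a continuous filtration.
\item[(C)] Every sequence of stopping times $\tau_k\in[\sigma,T]$ has a subsequence for which there is a nondecreasing family of stopping times $\tau(u)\in[\sigma,T]$, $0<u<1$, such that
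\[
\E[G_{\tau_k}]\to\int_0^1\E[G_{\tau(u)}]\,du
\]
for every bounded measurable process $G$ with continuous paths. This is the compactness theorem of Baxter and Chacon \cite{BC77}.
\end{description}
The process $G$ in (S) is the increasing limit, as $l\to\infty$, of the continuous processes
\[
g_t-(g_T-h)(1-l(T-t))^+ .
\]
Hence for such $G$ and any event $\Lambda$, the subsequence in (C) satisfies
\begin{equation}\label{lsc}
\int_0^1\E[\one_\Lambda G_{\tau(u)}]\,du\leq\liminf_{k}\E[\one_\Lambda G_{\tau_k}].
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}
We deduce Theorem~\ref{main} from the following statement in coordinates.

\begin{thm}\label{coord}
Suppose that Assumption~\ref{geom} holds, that the filtration is continuous, and that $T\leq\infty$ is a stopping time. Then every $K$-valued $\F_T$-measurable random variable $\xi$ is the value at time $T$ of a $K$-valued $\Gamma$-martingale.
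\end{thm}

By Lemma~\ref{timechange} we may keep Assumption~\ref{clock}. We fix $\xi$ and begin with the sets in which our process will be kept.

\begin{dfn}\label{test}
A test field is a process $\psi_t(x)=F(x,N_t)$, $0\leq t\leq T$, $x\in K$, with the following properties.
\begin{itemize}
\item[(a)] $N=(N^1,\dots,N^m)$ is a finite family of continuous submartingales, and it takes values in a compact subset of an open set $O\subset\R^m$.
\item[(b)] $F\colon K\times O\to\R$ is continuous. For every geodesic $\gamma$ in $K$ and every affine path $\ell$ in $O$, the function $s\mapsto F(\gamma(s),\ell(s))$ is convex. If all components of $\dot\ell$ are nonnegative, then $s\mapsto F(x,\ell(s))$ is nondecreasing for each $x$.
\item[(c)] $\psi_T(\xi)\leq0$.
\end{itemize}
\end{dfn}

The set $O$ need not be convex, and the conditions in (b) are local. Zero is a test field. Positive multiples and finite maxima of test fields are test fields; for a maximum one takes the product of the sets $O$.

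Test fields are random elements of $C([0,\infty]\times K)$, and the space of such random elements is separable for convergence in probability. We choose a dense sequence of test fields, denote by $\psi^k$ the maximum of $0$ and its first $k$ members, and define
\[
S_t=\{x\in K:\psi^k_t(x)=0\text{ for all }k\}.
\]
For each stopping time $\tau$, the set $S_\tau$ is an $\F_\tau$-measurable random compact set.

\begin{lem}\label{sets}
The set $S_0$ is nonempty and $\xi\in S_T$. If $\psi$ is a test field, then almost surely $\psi_t(x)\leq0$ for all $t$ and all $x\in S_t$.
\end{lem}
\begin{proof}
We have $\xi\in S_T$ by (c). The last claim holds because $\psi$ is almost surely the uniform limit of members of the dense sequence.

Let $\psi=F(\cdot,N)$ be a test field and put $H(n)=\min_{x\in K}F(x,n)$. Let $\ell\colon[0,1]\to O$ be affine. By Lemma~\ref{geodesic} there is a geodesic $\gamma$ in $K$ from a minimum point of $F(\cdot,\ell(0))$ to a minimum point of $F(\cdot,\ell(1))$. Then
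\[
H(\ell(s))\leq F(\gamma(s),\ell(s))\leq(1-s)H(\ell(0))+sH(\ell(1)).
\]
Thus on every cube contained in $O$, the continuous function $H$ is convex and nondecreasing in each variable.

Choose $\delta>0$ such that the cubes of side $2\delta$ centred in the range of $N$ lie in $O$. Cut $[0,T]$ at the successive times at which $N$ has moved by $\delta$; almost surely there are finitely many of them. Jensen's inequality on each piece gives $H(N_0)\leq\E[H(N_T)\mid\F_0]$, and $H(N_T)\leq\psi_T(\xi)\leq0$. Hence $\min_K\psi_0\leq0$. The decreasing compact sets $\{\psi^k_0=0\}$ are therefore nonempty, and so is their intersection $S_0$.
\end{proof}

\begin{dfn}
Let $\sigma$ be a stopping time, $\Lambda\in\F_\sigma$, and $0<\eta\leq r_0$. Let $c$ be $K$-valued and $\F_\sigma$-measurable. An exit from $B(c,\eta)$ after $\sigma$ on $\Lambda$ is a pair $(\tau,\chi)$, where $\tau\geq\sigma$ is a stopping time and $\chi$ is $\F_\tau$-measurable, such that on $\Lambda$,
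\[
\chi\in S_\tau\cap B(c,\eta),\qquad\text{and either }|\chi-c|=\eta\text{ or }(\tau,\chi)=(T,\xi).
\]
\end{dfn}

Exits can be pasted together along countable $\F_\sigma$-measurable partitions. We call a random element \emph{simple} if it takes finitely many values.

\begin{lem}\label{exit}
Let $y$ and $c$ be $K$-valued and $\F_\sigma$-measurable, with $c$ simple and $y\in S_\sigma\cap B(c,\eta)$ on $\Lambda$. Let $\phi$ be a simple $\F_\sigma$-measurable element of $C^2(\R^d)$ with $\nabla d\phi\leq0$ on $K\cap B(c,\eta)$. Then there is an exit $(\tau,\chi)$ from $B(c,\eta)$ after $\sigma$ on $\Lambda$ such that
\begin{equation}\label{exitineq}
\E[\phi(\chi)\mid\F_\sigma]\leq\phi(y)\quad\text{on }\Lambda .
\end{equation}
\end{lem}
\begin{proof}
By pasting we may assume that $c$ and $\phi$ are deterministic. It is enough to find, for each non-null $\Lambda$ as in the statement, an exit with
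\begin{equation}\label{exitmean}
\E[\one_\Lambda\phi(\chi)]\leq\E[\one_\Lambda\phi(y)].
\end{equation}
Indeed, \eqref{exitineq} then holds on a non-null $\F_\sigma$-measurable subset of $\Lambda$, and countably many such subsets exhaust $\Lambda$.

The set $\Sigma=\{x\in K:|x-c|=\eta\}$ is nonempty, since $K$ is connected and $2\eta<\operatorname{diam}K$. Define
\[
g^k_t=\min_{x\in\Sigma}\big(\phi(x)+k\psi^k_t(x)\big),\qquad
h^k=\begin{cases}g^k_T\land\phi(\xi)&\text{if }|\xi-c|\leq\eta,\\ g^k_T&\text{otherwise},\end{cases}
\]
and let $G^k$ and $U^k$ be given by (S). We claim that
\begin{equation}\label{perron}
U^k_t\leq\phi(x)\quad\text{for all }t\text{ and all }x\in S_t\cap B(c,\eta).
\end{equation}

To see this, write $k\psi^k=F(\cdot,N)$ with $F$ defined on $K\times O$, and let $\ep>0$. The set
\[
\tilde O=\Big\{(n,u)\in O\times\R:\ u-\ep<\min_{x\in\Sigma}\big(\phi(x)+F(x,n)\big)\Big\}
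\]
is open. Since $U^k$ is bounded and $U^k\leq g^k$, the process $(N,U^k)$ takes values in a compact subset of $\tilde O$. On $K\times\tilde O$ define
\[
\tilde F(x,n,u)=\begin{cases}F(x,n)\lor(u-\ep-\phi(x))&\text{if }|x-c|\leq\eta,\\ F(x,n)&\text{otherwise}.\end{cases}
\]
By the definition of $\tilde O$, we have $\tilde F=F$ in a neighbourhood of $\Sigma\times\tilde O$. Inside the ball, $\tilde F$ is the maximum of two functions satisfying (b), because $\nabla d\phi\leq0$. Since (b) is local, $\tilde F$ satisfies (b). It also satisfies (c), since $U^k_T=h^k\leq\phi(\xi)$ when $|\xi-c|\leq\eta$. Thus $\tilde F(\cdot,N,U^k)$ is a test field. By Lemma~\ref{sets} it is nonpositive on $S_t$, and letting $\ep\to0$ gives \eqref{perron}.

By (S) and \eqref{perron} there are stopping times $\tau_k\geq\sigma$ with $\E[\one_\Lambda G^k_{\tau_k}]\leq\E[\one_\Lambda\phi(y)]$. The processes $G^k$ are bounded below and increase to a process $G$. By compactness, $G_t$ is the minimum of $\phi$ over the set
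\[
D_t=\begin{cases}(S_T\cap\Sigma)\cup\{\xi\}&\text{if }t=T\text{ and }|\xi-c|\leq\eta,\\ S_t\cap\Sigma&\text{otherwise},\end{cases}
\]
with $\min\emptyset=+\infty$. We apply (C) to $\{\tau_k\}$. Since $G^j\leq G^k$ for $j\leq k$, inequality \eqref{lsc} for $G^j$ and monotone convergence in $j$ yield
\[
\int_0^1\E[\one_\Lambda G_{\tau(u)}]\,du\leq\E[\one_\Lambda\phi(y)].
\]
Hence $\tau=\tau(u)$ satisfies $\E[\one_\Lambda G_\tau]\leq\E[\one_\Lambda\phi(y)]$ for some $u$. In particular $D_\tau\neq\emptyset$ on $\Lambda$. An $\F_\tau$-measurable choice $\chi$ of a minimum point of $\phi$ on $D_\tau$ gives an exit satisfying \eqref{exitmean}.
\end{proof}

\begin{dfn}
Let $\rho$ be a stopping time. A partial solution from $\rho$ is a $K$-valued $\Gamma$-martingale $Y$ on an interval $[\rho,\sigma]$, where $\sigma$ is a stopping time with $\sigma>\rho$ and $Y_\sigma\in S_\sigma$.
\end{dfn}

The strict inequality $\sigma>\rho$ is essential. It leaves room for the randomization in Proposition~\ref{extend}.

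\begin{lem}\label{start}
There exists a partial solution from $0$.
\end{lem}
\begin{proof}
Let $y$ be an $\F_0$-measurable maximum point of $f$ on $S_0$, and put $\eta=r_0$. Choose a simple $\F_0$-measurable $c\in K$ with $|y-c|\leq\eta/2$. By \eqref{mq}, the function $\phi=-f+\frac12q_c$ satisfies $\nabla d\phi\leq0$ on $K\cap B(c,\eta)$. Let $(\tau,\chi)$ be given by Lemma~\ref{exit} with $\sigma=0$ and $\Lambda=\Omega$.

On the event $\{\tau=0\}\in\F_0$ we have $\chi\in S_0$, and $|\chi-c|=\eta$ because $T>0$. On this event
\[
\E[\phi(\chi)\mid\F_0]=\phi(\chi)\geq-f(y)+\tfrac12\eta^2>\phi(y).
\]
By \eqref{exitineq} the event is null, so $\tau>0$. Lemma~\ref{local}(i) provides a $\Gamma$-martingale on $[0,\tau]$ which ends at $\chi$.
\end{proof}

The next proposition is the main step. It continues a partial solution until it has moved a definite distance or has reached $\xi$, and it changes the starting point only to third order.

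\begin{prop}\label{extend}
Let $Y$ be a partial solution from $\rho$, and let $0<\eta\leq r_0/8$. There are a partial solution $Y'$ on an interval $[\rho,\sigma']$ and a stopping time $\beta$ with $\rho<\beta\leq\sigma'$ such that
\begin{itemize}
\item[(i)] $|Y'_\rho-Y_\rho|\leq C\eta^3$;
\item[(ii)] $|Y'_t-Y_\rho|\leq3\eta$ for $\rho\leq t\leq\beta$;
\item[(iii)] $|Y'_\beta-Y_\rho|\geq\eta/2$ or $Y'_\beta=\xi$.
\end{itemize}
\end{prop}
\begin{proof}
Let $Y$ be defined on $[\rho,\sigma]$. Choose a simple $\F_\rho$-measurable $c\in K$ with $|Y_\rho-c|\leq\eta/2$, and set
\[
\alpha=\inf\{t\geq\rho:|Y_t-c|=\eta\}\land\sigma,\qquad\Lambda=\{|Y_\alpha-c|<\eta\}\in\F_\alpha .
\]
Then $\alpha>\rho$, and $\alpha=\sigma$ on $\Lambda$. For an exit $(\tau,\chi)$ from $B(c,\eta)$ after $\sigma$ on $\Lambda$, put
\[
b(\tau,\chi)=\E\big[\one_\Lambda\big(m_c(\chi)-m_c(Y_\sigma)\big)\bigm|\F_\rho\big].
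\]
We first find an exit for which this vector is small.

Let $\mathcal B$ be the closure in $L^1(\F_\rho;\R^d)$ of the set of all these vectors. It is nonempty by Lemma~\ref{exit}. If we paste two exits along the events of Lemma~\ref{coin}, the resulting vectors converge to the midpoint of the two given ones. Hence $\mathcal B$ is convex.

Suppose that $\mathcal B$ does not meet the weakly compact convex set $\{b:|b|\leq C_0\eta^3\}$. By the Hahn--Banach theorem there is a bounded $\F_\rho$-measurable vector $e$ with
\begin{equation}\label{separate}
\inf_{b\in\mathcal B}\E[e\cdot b]>C_0\eta^3\,\E[|e|].
\end{equation}
Since $\mathcal B$ is bounded, we may take $e$ simple. By \eqref{mq}, the function
\[
\phi=e\cdot m_c-C_0\eta|e|\,q_c
\]
satisfies $\nabla d\phi\leq0$ on $B(c,\eta)$. Lemma~\ref{exit} with $y=Y_\sigma$ gives an exit such that
\[
\E[e\cdot b(\tau,\chi)]\leq C_0\eta\,\E\big[\one_\Lambda|e|\big(q_c(\chi)-q_c(Y_\sigma)\big)\big]\leq C_0\eta^3\,\E[|e|].
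\]
This contradicts \eqref{separate}.

There is therefore a sequence of exits whose vectors converge almost surely to a limit bounded by $C_0\eta^3$. For each $\omega$ we take the first member whose vector is at most $2C_0\eta^3$ in norm. This choice is $\F_\rho$-measurable, so by pasting we obtain one exit $(\tau,\chi)$ with
\begin{equation}\label{smallb}
|b(\tau,\chi)|\leq2C_0\eta^3 .
\end{equation}

Now define
\[
(\beta,\chi',\sigma')=(\tau,\chi,\tau)\ \text{ on }\Lambda,\qquad(\beta,\chi',\sigma')=(\alpha,Y_\alpha,\sigma)\ \text{ on }\Lambda^c .
\]
Since $\Lambda\in\F_\alpha$, both $\beta$ and $\sigma'$ are stopping times. The variable $\chi'$ is $\F_\beta$-measurable with values in $K\cap B(c,\eta)$. On $[\rho,\beta]$ let $Y'$ be the $\Gamma$-martingale of Lemma~\ref{local}(i) which ends at $\chi'$. On $\Lambda^c$ we continue it by $Y$ on $[\beta,\sigma']$. Then $Y'$ is a partial solution.

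Property (ii) holds because $Y'\in B(c,2\eta)$ on $[\rho,\beta]$. Property (iii) holds because $|\chi'-c|=\eta$ or $\chi'=\xi$. Finally,
\[
\E[m_c(\chi')\mid\F_\rho]=\E[m_c(Y_\alpha)\mid\F_\rho]+b(\tau,\chi).
\]
We apply \eqref{moment} to $Y'$ on $[\rho,\beta]$ and to $Y$ on $[\rho,\alpha]$. With \eqref{smallb} this gives $|m_c(Y'_\rho)-m_c(Y_\rho)|\leq C\eta^3$, and (i) follows from \eqref{mq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
Fix a constant $C_1\geq1$ such that, for all $\eta\leq r_0/8$, the bound in Proposition~\ref{extend}(i) is at most $C_1\eta^3$ and the factor in \eqref{stable} for $r=8\eta$ is at most $1+C_1\eta^2$. Choose $\eta_0\in(0,r_0/8]$ with $2C_1\eta_0^2<1$, and define
\[
\eta_{j+1}=\eta_j-2C_1\eta_j^3 .
\]
Then $\eta_j$ decreases to $0$ and $\sum_j\eta_j^3<\infty$. Since $\prod_{j<k}(1-2C_1\eta_j^2)=\eta_k/\eta_0$, and $(1+a)^2(1-2a)\leq1$ for $a\geq0$, we also have
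\begin{equation}\label{radii}
\sum_j\eta_j^2=\infty,\qquad\prod_{j<k}(1+C_1\eta_j^2)\leq\Big(\frac{\eta_0}{\eta_k}\Big)^{1/2}.
\end{equation}

\emph{Step 1. A chain of $\Gamma$-martingales.} Let $\rho_0=0$ and let $Y^0$ be given by Lemma~\ref{start}. Suppose that $Y^j$ is a partial solution from $\rho_j$, and put $x_j=Y^j_{\rho_j}$. Proposition~\ref{extend} with $\eta=\eta_j$ gives a partial solution $Y^{j+1}$ from $\rho_j$ and a stopping time $\beta_j>\rho_j$. Write
\[
y_j=Y^{j+1}_{\rho_j},\qquad\chi_j=Y^{j+1}_{\beta_j}.
\]
By (P) and the continuity of $Y^{j+1}$, there is a stopping time $\rho_{j+1}$ with $\rho_j\leq\rho_{j+1}<\beta_j$ such that $x_{j+1}=Y^{j+1}_{\rho_{j+1}}$ satisfies
\begin{equation}\label{announce}
\E[|x_{j+1}-\chi_j|^2]\leq\eta_j^3 .
\end{equation}
The restriction of $Y^{j+1}$ is a partial solution from $\rho_{j+1}$, so the construction continues.

On $[\rho_j,\rho_{j+1}]$ the $\Gamma$-martingale $Y^{j+1}$ runs from $y_j$ to $x_{j+1}$ inside $K\cap B(x_j,3\eta_j)$, and $|y_j-x_j|\leq C_1\eta_j^3$.

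\emph{Step 2. The chain reaches $\xi$.} We apply It\^o's formula to $q_{y_j}(Y^{j+1})$ on $[\rho_j,\rho_{j+1}]$. By \eqref{mq} and \eqref{energy},
\[
\E[|x_{j+1}-y_j|^2]\leq2\E[f(x_{j+1})-f(y_j)]\leq2\E[f(x_{j+1})-f(x_j)]+C\eta_j^3 .
\]
The right-hand sides have bounded partial sums. Together with \eqref{announce} this shows that
\begin{equation}\label{summable}
\sum_j\E[|\chi_j-x_j|^2]<\infty .
\end{equation}
By Proposition~\ref{extend}(iii) we obtain $\sum_j\eta_j^2\,\Prob(\chi_j\neq\xi)<\infty$. Since $\sum_j\eta_j^2=\infty$, it follows that $\liminf_j\Prob(\chi_j\neq\xi)=0$. By \eqref{summable}, a subsequence of $\{x_j\}$ converges to $\xi$ in probability.

\emph{Step 3. Removal of the gaps.} For each $k$ we construct a $K$-valued $\Gamma$-martingale $X^k$ on $[0,\rho_k]$ such that $X^k_{\rho_k}=x_k$ and, for all $j<k$,
\begin{equation}\label{shadow}
|X^k_{\rho_j}-x_j|\leq\eta_j,\qquad X^k\in B(x_j,8\eta_j)\ \text{ on }[\rho_j,\rho_{j+1}].
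\end{equation}
We proceed by backward induction on $j$. If $|X^k_{\rho_{j+1}}-x_{j+1}|\leq\eta_{j+1}$, then $X^k_{\rho_{j+1}}\in K\cap B(x_j,4\eta_j)$. Lemma~\ref{local}(i) extends $X^k$ to $[\rho_j,\rho_{j+1}]$ with values in $K\cap B(x_j,8\eta_j)$. Comparing it with $Y^{j+1}$ by \eqref{stable}, we get
\[
|X^k_{\rho_j}-x_j|\leq(1+C_1\eta_j^2)\eta_{j+1}+C_1\eta_j^3\leq\eta_{j+1}+2C_1\eta_j^3=\eta_j .
\]
This proves \eqref{shadow}.

For $l>k$ we have $|X^l_{\rho_k}-X^k_{\rho_k}|\leq\eta_k$. Applying \eqref{stable} on the intervals $[\rho_j,\rho_{j+1}]$ with $j<k$, and then \eqref{radii}, we find
\[
\sup_{t\leq\rho_k}|X^l_t-X^k_t|\leq\eta_k\prod_{j<k}(1+C_1\eta_j^2)\leq(\eta_0\eta_k)^{1/2}\longrightarrow0 .
\]
Thus $X^k$ converges uniformly on each $[0,\rho_j]$ to a $K$-valued process $X$ with $|X_{\rho_j}-x_j|\leq\eta_j$. By \eqref{stable} once more, $X$ coincides on $[\rho_j,\rho_{j+1}]$ with the $\Gamma$-martingale of Lemma~\ref{local}(i) which ends at $X_{\rho_{j+1}}$. Hence $X$ is a $\Gamma$-martingale on every $[0,\rho_j]$.

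Let $\rho_\infty=\lim_j\rho_j\leq T$. By \eqref{energy}, $\E[[X]_{\rho_j}]\leq\max_K|f|$ for all $j$. So the martingale part of $X$ is bounded in $L^2$, the drift has integrable variation, and $X$ extends to a $\Gamma$-martingale on $[0,\rho_\infty]$. Its final value is $\lim_jX_{\rho_j}=\lim_jx_j$, which is $\xi$ by Step 2. We keep $X$ constant on $[\rho_\infty,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $K$ has more than one point. As in Lemma~\ref{geodesic}, $0$ is a regular value of $f$ and all critical points in $K$ are nondegenerate minima. By Morse theory $K$ is a disjoint union of closed balls, and so it is a single ball. Adding a collar, we see that a neighbourhood of $K$ is covered by one chart.

In this chart we symmetrize the Christoffel symbols, which does not change the martingales, and cut them off outside a smaller neighbourhood of $K$. We multiply $f$ by a large constant and modify it away from $K$ so that it is defined on $\R^d$ and positive outside $K$. Then Assumption~\ref{geom} holds, and Theorem~\ref{coord} applies.
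\end{proof}

\section{Positive curvature, backward equations and diffusions}\label{appl}
In this section we apply the theorem in three situations. The first concerns targets on which convex geometry may fail.

\begin{cor}\label{positive}
Let $M$ be a complete, connected, noncompact Riemannian manifold of positive sectional curvature, and let the filtration be continuous. Then every $\F_T$-measurable random variable with values in a bounded subset of $M$ is the value at $T$ of a bounded martingale.
\end{cor}
\begin{proof}
By Greene and Wu \cite{GW76}, $M$ carries a smooth exhaustion function with positive definite Hessian. Its sublevel sets are compact. They are connected, since they contain every geodesic segment between two of their points. Apply Theorem~\ref{main} to a sublevel set which contains the range of the random variable.
\end{proof}

\begin{ex}\label{paraboloid}
Let $M=\{x_3=x_1^2+x_2^2\}\subset\R^3$ and $f=x_3-h$, where $h>\pi^2/4$. The function $f$ is strictly convex on $M$, so Theorem~\ref{main} applies to $K=\{x_3\leq h\}$.

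The points $(\pm\sqrt h,0,h)$ are joined by a half circle of length $\pi\sqrt h$, while the meridian between them is longer than $2h>\pi\sqrt h$. A minimizing geodesic $\gamma\colon[0,1]\to K$ between them therefore differs from its mirror image $\gamma'$ in the plane $x_2=0$. Let $N$ be a continuous $[0,1]$-valued martingale with $N_0=\frac12$ and $N_T\in\{0,1\}$. Then $\gamma(N)$ and $\gamma'(N)$ are different martingales with the same terminal value. Thus uniqueness fails, and $K$ does not have convex geometry.
\end{ex}

Next we return to the system \eqref{BSDE}.

\begin{cor}\label{darling}
Let the filtration be generated by a Brownian motion $W$, and let $\Gamma$ be locally Lipschitz on $\R^d$. Let $f\in C^2(\R^d)$ be such that $K=\{f\leq0\}$ is compact and connected, and $\nabla df$ is positive definite on $K$. Then for every $K$-valued $\F_T$-measurable $\xi$, the system \eqref{BSDE} has a solution $(X,Z)$ such that $X$ is $K$-valued and $\int Z\,dW$ is a BMO martingale.
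\end{cor}
\begin{proof}
If $K$ is a point there is nothing to prove. Otherwise, after cutting off $\Gamma$ and multiplying $f$ by a constant, Theorem~\ref{coord} gives $X$. The martingale representation theorem gives $Z$. The conditional form of \eqref{energy} is the BMO bound.
\end{proof}

If $f$ is also convex in the Euclidean sense, then $K$ is automatically connected. So Corollary~\ref{darling} contains Darling's conjecture.

Finally, let $\{Z_t\}_{t\geq0}$ now denote the diffusion associated with a strongly local regular Dirichlet form on a space $E$. For quasi-every $z\in E$ its paths are $\Prob_z$-almost surely continuous in the one-point compactification $E_\Delta$; see \cite{FOT}. For a Hunt process with continuous paths the augmented natural filtration is continuous \cite{CW74}. Theorem~\ref{main} therefore gives the following result.

\begin{cor}\label{diffusion}
Let $K$ be as in Theorem~\ref{main}, let $D\subset E$ be open with exit time $\tau_D$, and let $g\colon E_\Delta\to K$ be Borel measurable. For quasi-every $z\in E$ with $\Prob_z(\tau_D<\infty)=1$, there is a $K$-valued $\Prob_z$-martingale $X$ in the filtration of the diffusion with $X_{\tau_D}=g(Z_{\tau_D})$.
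\end{cor}

The variational construction of \cite{Pic01} needs a Riemannian target and boundary data of finite energy. Neither is required in Corollary~\ref{diffusion}. On the other hand, we do not assert that $X_t$ is a function of $Z_t$.

\begin{rem}
Two related problems are not settled here. The first is the analogue of Theorem~\ref{main} for the martingales with jumps that correspond to non-local Dirichlet forms \cite{Pic94,Oka}. Our proof uses that a martingale leaves a ball through its boundary, and that all stopping times are predictable. The second is existence for general quadratic backward systems with a Lyapunov function. Estimate \eqref{moment} relies on the fact that the drift in \eqref{BSDE} depends linearly on the covariation of $X$.
\end{rem}

\end{document}
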